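\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Commutators in $\SL_2$ and trace polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ghosh, Meiri and Sarnak that commutators in $\SL_2(\Z)$ are detected by finite quotients. It comes down to comparing the degrees of two polynomials, and it applies to every free product of cyclic groups. We also give a short proof of their theorem that this principle can fail for $\SL_2(\Z[\frac1\ell])$.
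\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Given an element $d$ of a group $G$, consider the equation
\begin{equation}\label{eq:comm}
[x,y]:=xyx^{-1}y^{-1}=d .
\end{equation}
By compactness, it is solvable in all finite quotients of $G$ exactly when it is solvable in the profinite completion $\widehat G$. The \emph{profinite Hasse principle} for $G$ asserts that it is then solvable in $G$. This paper gives new proofs of the two main results of Ghosh, Meiri and Sarnak \cite{GMS}, the first in a more general form:

\begin{enumerate}[label=(\Roman*).]
\item The principle holds for $\SL_2(\Z)$, for $\PSL_2(\Z)$, and for every free product of cyclic groups.
\item If $\ell\equiv\pm1\pmod 5$ is prime, then infinitely many conjugacy classes of $\SL_2(\Z[\frac1\ell])$ violate the principle.
\end{enumerate}

For free groups (I) is due to Khelif \cite{Kh}, and for $\SL_2(\Z)$ and $\PSL_2(\Z)$ it is Theorem 2.4 of \cite{GMS}. The case of a general free product of two cyclic groups is left open in Remark 2.7 of that paper. We keep Khelif's division of the proof into two steps; for attributions to \cite{Kh} we rely on the accounts in \cite{GMS} and \cite{Da}.

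The first step passes to a subgroup $K$ in whose finite quotients $d$ is the commutator of a \emph{generating} pair. We write down generators for $K$ directly and verify this by collapsing a forest. The construction is an analogue for trees of the one given by David \cite{Da} for free groups, using Stallings graphs. To see that $K$ has only two cyclic factors, \cite{GMS} appeals to a theorem of Ab\'ert and Heged\H{u}s. Here three homotheties of a plane suffice.

The main simplification is in the second step, where $K=\langle a\rangle*\langle b\rangle$. In \cite{GMS} this step is split into cases according to the orders of $a$ and $b$. It uses Khelif's theorem, the module $K'/K''$, the unit groups of four rings, congruences for explicit embeddings in $\PSL_2(\Z)$, and a computer enumeration of conjugacy classes. We replace all of this by one argument. Represent $K$ by $2\times2$ matrices over $F[t]$, with $F$ a finite field, so that $f=\Tr d-2$ has degree $k$, where $2k$ is the cyclic syllable length of $d$. The hypothesis, applied to the image of $K$ over the finite ring $F[t]/(f)$, forces $f$ to divide the quadratic polynomial $\Tr[a,b]-2$. So $d$ has four syllables, and is visibly a commutator.

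The two facts about traces behind this argument are essentially known, and we prove both. The degree computation goes back to Horowitz \cite{Ho} and is a basic tool for generalized triangle groups \cite{BMS}. The divisibility is a version of a property of the Fricke polynomial familiar from the theory of trace maps \cite{Pe}. The idea of testing a generating pair by whether its commutator has trace $2$ occurs, over prime fields, in \cite{Kh} and \cite{GMS}.

For (II) we use the matrices found in \cite{GMS}. The global obstruction is the reciprocity argument of Ghosh and Sarnak \cite[\S8]{GS} for Markoff surfaces. We arrange it to run directly over $\Z[\frac1\ell]$, without descent or Hasse invariants. The local solutions come, at all primes, from a single conjugacy criterion.

Sections \ref{sec:I} and \ref{sec:II} prove (I) and (II) respectively, and are independent of each other.

\section{Local to global principle for free products of cyclic groups}\label{sec:I}

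\begin{notation}
The derived subgroup of $G$ is $G'$. Cyclic groups may be finite or infinite. The groups $G$ considered below are residually finite, and we view $G$ as a subgroup of $\widehat G$. Groups act on trees without inverting edges.
\end{notation}

\begin{theorem}\label{thm:main}
Let $G$ be $\SL_2(\Z)$ or a free product of cyclic groups, such as $\PSL_2(\Z)\cong\Z/2\Z*\Z/3\Z$. Every element of $G$ which is a commutator in $\widehat G$ is a commutator in $G$.
\end{theorem}

The two steps of the proof are linked by the following condition on an element $d$ of a group $K$:
\begin{equation}\tag{$*$}\label{star}
\text{in every finite quotient $Q$ of $K$, the image of $d$ is $[X,Y]$ for some $X,Y$ generating $Q$.}
\end{equation}

\begin{proposition}\label{prop:red}
Let $G$ be a free product of cyclic groups, and let $d\in G$ be a commutator in $\widehat G$. Then \eqref{star} holds for some subgroup $K\le G$ containing $d$, and $K$ is a free product of cyclic groups.
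\end{proposition}

\begin{proposition}\label{prop:four}
Let $K$ be a free product of cyclic groups, and let $1\ne d\in K$ satisfy \eqref{star}. Then $K=\langle a\rangle*\langle b\rangle$ has two factors, and $d$ is conjugate to $[a^r,b^s]$ for some $r,s\in\Z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a free product of cyclic groups, combine the two propositions. Now let $d\in\SL_2(\Z)$ be a commutator in every finite quotient. The result for $\PSL_2(\Z)$ gives $d=\pm[X,Y]$ with $X,Y\in\SL_2(\Z)$. In the standard presentation $\SL_2(\Z)=\langle u,v\mid u^4=1,\ u^2=v^3\rangle$ we have $u^2=-I$. The homomorphism to $\Z/4\Z$ given by $u\mapsto1$, $v\mapsto2$ kills $d$ and $[X,Y]$ but not $-I$. Hence $d=[X,Y]$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:red}}

We use three textbook facts.

\begin{enumerate}[label=(\alph*)]
\item A free product of cyclic groups acts on a tree with trivial edge stabilizers and finite cyclic vertex stabilizers \cite[I.5.3]{Se}.
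\item A group acting on a tree with trivial edge stabilizers is the free product of a free group and certain vertex stabilizers, which can be chosen to include that of any given vertex \cite[I.5.4]{Se}.
\item A closed subgroup of $\widehat G$ is the intersection of the open subgroups containing it. An open subgroup $U$ is the profinite completion of $U\cap G$ \cite[\S\S2.1, 3.2]{RZ}.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:red}]
Write $d=[x,y]$ with $x,y\in\widehat G$, and let $H$ be the closure of $\langle x,y\rangle$. Let $G$ act on a tree $T$ as in (a), and let $P$ be the path from some vertex $v$ to $dv$. The set
\[
S=\{g\in G: gP\cap P\neq\emptyset\}
\]
contains $d$, and it is finite because $P$ and the vertex stabilizers are finite. By (c) there is therefore an open subgroup $U\supseteq H$ with $U\cap S=H\cap S$. Put
\[
L=U\cap G,\qquad K=\langle L\cap S\rangle=\langle H\cap S\rangle .
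\]
Then $d\in K\subseteq H$, and $K$ is a free product of cyclic groups by (b).

We claim that $K$ is a free factor of $L$. Let $C$ be the component containing $P$ of the forest $\bigcup_{g\in L}gP$. An element $g\in L$ preserves $C$ if and only if there are $1=g_0,g_1,\dots,g_n=g$ in $L$ such that each $g_{i-1}P$ meets $g_iP$, that is, such that each $g_{i-1}^{-1}g_i$ lies in $S$. So the stabilizer of $C$ in $L$ is $K$. Collapse every component of the forest to a point. This turns $T$ into a tree on which $L$ acts with trivial edge stabilizers and with $K$ as a vertex stabilizer. The claim follows from (b).

Let $\varphi$ be a homomorphism from $K$ onto a finite group $Q$. It extends to $L$ by the claim, and then continuously to $U$ by (c). We obtain $\varphi(d)=[\varphi(x),\varphi(y)]$ and $\langle\varphi(x),\varphi(y)\rangle=\varphi(H)\supseteq\varphi(K)=Q$.
\end{proof}

\subsection{Two trace computations}

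\begin{lemma}\label{lem:two}
Let $R$ be a commutative ring and let $X,Y\in\GL_2(R)$. If $\Tr[X,Y]=2$, then $\Tr[g,h]=2$ for all $g,h\in\langle X,Y\rangle$.
\end{lemma}

\begin{proof}
For $g,h\in\GL_2(R)$ we have $gh-hg=([g,h]-I)hg$, so that
\[
\det(gh-hg)=(2-\Tr[g,h])\det(hg).
\]
Thus $\Tr[g,h]=2$ if and only if $\det(gh-hg)=0$. In particular $J=XY-YX$ has determinant $0$.

Let $\mathcal A$ be the unital $R$-algebra generated by $X$ and $Y$. By Cayley--Hamilton it contains $X^{-1}$ and $Y^{-1}$, and
\[
XJ+JX=X^2Y-YX^2=(\Tr X)J,\qquad YJ+JY=XY^2-Y^2X=(\Tr Y)J .
\]
Hence $J\mathcal A$ is a two-sided ideal of $\mathcal A$. The quotient $\mathcal A/J\mathcal A$ is commutative, since its two generators commute. So for $g,h\in\langle X,Y\rangle$ the matrix $gh-hg$ lies in $J\mathcal A$, and has determinant $0$.
\end{proof}

For a field $F$, define homomorphisms $A,B:F^\times\to\GL_2(F[t])$ by
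\[
A(\lambda)=\begin{bmatrix}\lambda&\lambda-1\\0&1\end{bmatrix},\qquad
B(\mu)=\begin{bmatrix}1&0\\(\mu-1)t&\mu\end{bmatrix}.
\]

\begin{lemma}\label{lem:deg}
If $k\ge1$ and $\lambda_i,\mu_i\in F^\times\setminus\{1\}$, then $\Tr\big(A(\lambda_1)B(\mu_1)\cdots A(\lambda_k)B(\mu_k)\big)$ has degree exactly $k$ in $t$.
\end{lemma}

\begin{proof}
We have
\[
A(\lambda)B(\mu)=\begin{bmatrix}\lambda&(\lambda-1)\mu\\0&\mu\end{bmatrix}
+t\,(\mu-1)\begin{bmatrix}\lambda-1&0\\1&0\end{bmatrix}.
\]
So the degree is at most $k$. As the last matrix is triangular, the coefficient of $t^k$ in the trace is $\prod_i(\lambda_i-1)(\mu_i-1)\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:four}}

Recall that for any positive integers $m_1,\dots,m_j$, some finite field contains elements of these multiplicative orders.

\begin{lemma}\label{lem:rank}
Let $K$ be a free product of non-trivial cyclic groups. If every finite quotient of $K$ is generated by two elements, then there are at most two factors.
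\end{lemma}

\begin{proof}
Suppose there are at least three. For a suitable finite field $F$, we can send the generators of three factors to homotheties of the affine plane $F^2$ with ratios $\ne1$ and non-collinear centres, and send the other factors to the identity. The image $Q$ of $K$ is a finite group of maps $w\mapsto\lambda w+c$, each of which carries every line to a parallel line.

Let $X,Y$ generate $Q$. They are not both translations, so we may assume that $X$ fixes a point $o$. A line through $o$ and $Yo$ is then preserved by $X$ and by $Y$, hence by $Q$. But a homothety of ratio $\neq1$ preserves only the lines through its centre. So the three centres are collinear, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:four}]
By \eqref{star} and Lemma \ref{lem:rank}, $K$ has at most two non-trivial factors. By \eqref{star} again, $d$ is trivial in every finite abelian quotient of $K$, so $d\in K'$. Since $d\neq1$ and the factors embed in $K/K'$, the element $d$ is not conjugate into a factor. Thus $K=\langle a\rangle*\langle b\rangle$, and after conjugating $d$, which preserves \eqref{star}, we have
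\[
d=a^{r_1}b^{s_1}\cdots a^{r_k}b^{s_k},\qquad a^{r_i}\neq1,\quad b^{s_i}\neq1 .
\]
As $d\in K'$, we have $a^{r_1+\dots+r_k}=b^{s_1+\dots+s_k}=1$. Hence $k\ge2$, and if $k=2$ then $d=[a^{r_1},b^{s_1}]$. It remains to show that $k\le2$.

Let $m$ be the order of $a$ if this is finite, and otherwise any integer exceeding all $|r_i|$. Define $n$ in the same way from $b$ and the $s_i$. Choose a finite field $F$ with elements $\alpha,\beta\in F^\times$ of orders $m,n$. Then none of $\alpha,\beta,\alpha^{r_i},\beta^{s_i}$ equals $1$, and $a\mapsto A(\alpha)$, $b\mapsto B(\beta)$ defines a homomorphism $\rho:K\to\GL_2(F[t])$. By Lemma \ref{lem:deg}, the polynomials
\[
f=\Tr\rho(d)-2\qquad\text{and}\qquad f_0=\Tr\rho([a,b])-2
\]
have degrees $k$ and $2$ respectively.

Let $Q$ be the image of $K$ in the finite group $\GL_2(F[t]/(f))$. The image of $d$ has trace $2$, and by \eqref{star} it is the commutator of two generators of $Q$. By Lemma \ref{lem:two}, the image of $[a,b]$ has trace $2$ as well. This says that $f$ divides $f_0$, so $k\le2$.
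\end{proof}

This completes the proof of (I).

\section{Hasse failures over $\Z[\frac1\ell]$}\label{sec:II}

\begin{notation}
In this section $\ell\equiv\pm1\pmod5$ is a prime, $D=\Z[\frac1\ell]$, and $\nu\equiv4\pmod{27}$ is an integer whose prime factors are all $\equiv\pm1\pmod{20}$. For $N$ prime to $\ell$, congruences in $D$ are read in $D/ND=\Z/N\Z$.
\end{notation}

\subsection{The obstruction on the Markoff surface}

\begin{proposition}\label{prop:markoff}
The equation $x^2+y^2+z^2-xyz=4+20\nu^2$ has no solution in $D$.
\end{proposition}

\begin{proof}
The equation is symmetric in $x,y,z$, and can be written as
\begin{equation}\label{eq:square}
(2z-xy)^2-80\nu^2=(x^2-4)(y^2-4).
\end{equation}
Suppose first that $x,y,z$ are all even. They are not all divisible by $4$, because $4+20\nu^2\equiv8\pmod{16}$. Say $x\equiv2\pmod4$. Then $32\mid x^2-4$ and $4\mid y^2-4$. Dividing \eqref{eq:square} by $16$ shows that $5\nu^2\equiv5$ is a square modulo $8$, which is false. So some coordinate is odd. Reducing the original equation modulo $2$ shows that a second one is odd too, and we may assume that $x$ and $y$ are odd.

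Let $q\ne5,\ell$ be a prime dividing $x^2-4$. It is odd, and by \eqref{eq:square} either $q\mid\nu$ or $5$ is a square modulo $q$. In both cases $q\equiv\pm1\pmod5$, in the second by quadratic reciprocity. The units $\pm\ell^j$ of $D$ are also $\equiv\pm1\pmod 5$. So if $5\nmid x^2-4$, then each of $x+2$ and $x-2$ is $\equiv\pm1\pmod5$, which is impossible as they differ by $4$. Therefore $5\mid x^2-4$, and likewise $5\mid y^2-4$. Now \eqref{eq:square} gives $5\mid 2z-xy$ and then $25\mid80\nu^2$, a contradiction.
\end{proof}

\subsection{Local solutions of the commutator equation}

\begin{lemma}\label{lem:local}
Let $p$ be a prime and $Y,Z\in\SL_2(\Z_p)$. Suppose that $\Tr ZY=\Tr Y$ and that $(\Tr Y)^2-4$ is a unit. Then $Z=[X,Y]$ for some $X\in\SL_2(\Z_p)$.
\end{lemma}

\begin{proof}
The matrices $Y$ and $ZY$ have the same characteristic polynomial, and it is separable modulo $p$. So neither is scalar modulo $p$, each has a cyclic vector in $\Z_p^2$, and both are conjugate to the same companion matrix. Thus $ZY=XYX^{-1}$ with $X\in\GL_2(\Z_p)$.

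The algebra $\Z_p[Y]$ is isomorphic to $\Z_p\times\Z_p$ or to the ring of integers of the unramified quadratic extension of $\mathbb Q_p$. In both cases its norm, which is the determinant, maps its units onto $\Z_p^\times$. Multiplying $X$ on the right by a suitable unit of $\Z_p[Y]$ gives $\det X=1$.
\end{proof}

\begin{theorem}[{\cite[\S5.2]{GMS}}]
The matrix
\[
Z=\begin{bmatrix}20\nu^2-3&\frac23(5\nu-2)\\[2pt]6(5\nu+2)&5\end{bmatrix}\in\SL_2(\Z)
\]
is not a commutator in $\SL_2(D)$, although its image in each finite quotient of $\SL_2(D)$ is one. As $\nu$ varies, these matrices represent infinitely many conjugacy classes.
\end{theorem}

\begin{proof}
For $X,Y\in\SL_2(D)$, Fricke's identity states that
\[
\Tr[X,Y]+2=x^2+y^2+z^2-xyz,\qquad (x,y,z)=(\Tr X,\Tr Y,\Tr XY).
\]
Since $\Tr Z+2=4+20\nu^2$, Proposition \ref{prop:markoff} shows that $Z$ is not a commutator.

By the congruence subgroup property (\cite{Me}, \cite{Se70}), every homomorphism from $\SL_2(D)$ onto a finite group factors through $\SL_2(\Z/N\Z)$ for some $N$ prime to $\ell$. By the Chinese remainder theorem, it is enough to find for each prime $p$ a matrix $Y$ as in Lemma \ref{lem:local}. Put $b=\frac13(5\nu-2)$ and $c=3(5\nu+2)$. These are odd multiples of $3$, and $c-9b=12$. For $Y=\left[\begin{smallmatrix}y_1&y_2\\y_3&y_4\end{smallmatrix}\right]$, the condition $\Tr ZY=\Tr Y$ reads
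\begin{equation}\label{eq:linear}
(10\nu^2-2)y_1+cy_2+by_3+2y_4=0 .
\end{equation}

If $p\ge5$, then $c$ or $b$ is a unit in $\Z_p$. Accordingly take $Y=\left[\begin{smallmatrix}2&w\\0&1/2\end{smallmatrix}\right]$ or its transpose, and solve \eqref{eq:linear} for $w\in\Z_p$. Here $(\Tr Y)^2-4=9/4$ is a unit.

If $p=2$ or $3$, take $Y=\left[\begin{smallmatrix}1&1\\w&1+w\end{smallmatrix}\right]$. Then \eqref{eq:linear} becomes $(b+2)w=-(10\nu^2+c)$. For both primes $b+2$ is a unit, and the solution satisfies $w\equiv1\pmod p$. So $(\Tr Y)^2-4\equiv5\pmod p$ is a unit.

Finally, the prime $139$ is $\equiv4\pmod{27}$ and $\equiv-1\pmod{20}$, and $4^9\equiv1\pmod{27}$. So we may take $\nu=139^{9j+1}$ for any $j\ge0$, and the resulting matrices have distinct traces.
\end{proof}

\end{document}
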